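\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Iso}{Iso}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\mero}{\mathrm{mero}}
\newcommand{\bs}{\backslash}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[An elementary evaluation of cycle integrals]{An elementary evaluation of cycle integrals of meromorphic Hilbert modular forms}
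\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We evaluate the integrals of the meromorphic analogues of Zagier's Hilbert modular forms $\omega_m(z_1,z_2)$ over real analytic cycles which avoid their poles. The integrand has an elementary primitive on the cycle, so Stokes' Theorem reduces the integral to geometric series attached to the cusps. It follows that each integral lies in $\pi i\sqrt{D}\,\Q$, where $D$ is the discriminant. This gives a short proof of the rationality theorem of Alfes, Depouilly, Kiefer, and Schwagenscheidt, with no condition on cusp forms and no linear combinations. It also corrects that theorem: the factor $\sqrt{D}$ is missing from its statement, and we show by an example that it cannot be omitted.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

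Let $F$ be a real quadratic field with discriminant $D$, ring of integers $\OF$, different $\mathfrak{d}_F$, and conjugation $\nu\mapsto\nu'$. Let $k\geq 4$ be even. In his work on the Doi-Naganuma lift, Zagier \cite{Zag75} attached to each positive integer $m$ a cusp form $\omega_m$ of weight $k$ for $\Gamma=\SL_2(\OF)$. With a negative index, his series defines a meromorphic Hilbert modular form. Alfes, Depouilly, Kiefer, and Schwagenscheidt \cite{ADKS} studied the cycle integrals of these meromorphic forms. Their model was the case of one variable, where rationality theorems are known for cusp forms \cite{KZ} and for meromorphic forms \cite{ABS,LS,AFHI}. The purpose of this note is to compute the cycle integrals of \cite{ADKS} directly.

To state the results, let $L_m$, for an integer $m\neq0$, be the set of matrices $X=\smat{a}{\nu'}{\nu}{b}$ with $a,b\in\Z$, $\nu\in\mathfrak{d}_F^{-1}$, and $-\det(X)=m/D$. It is a finite union of orbits for the action $\gamma.X=\gamma X\gamma'^t$ of $\Gamma$. For $Z=(z_1,z_2)$ and $n<0$ put
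\[
q_Z(X)=-bz_1z_2+\nu z_1+\nu'z_2-a,\qquad \omega_n^{\mero}(Z)=\sum_{X\in L_n}q_Z(X)^{-k}.
\]
The poles of $\omega_n^{\mero}$ lie on the union $T_n$ of the curves $T_X=\{Z\in\H^2: q_Z(X)=0\}$, $X\in L_n$. Each $Y\in L_m$ with $m>0$ determines a real surface $C_Y=\{Z\in\H^2: q_{(\overline{z}_1,z_2)}(Y)=0\}$, and the numbers in question are the traces
\[
\tr_m(\omega_n^{\mero})=\sum_{Y\in\Gamma\bs L_m}\int_{\Gamma_Y\bs C_Y}\omega_n^{\mero}(Z)\,q_Z(Y)^{k-2}\,dz_1\wedge dz_2 .
\]

\begin{Theorem}\label{thm:intro}
Let $F$ be any real quadratic field, let $k\geq4$ be even, and let $n<0<m$. If $T_n$ meets none of the cycles $C_Y$ with $Y\in L_m$, then
\[
\tr_m(\omega_n^{\mero})\in\pi i\sqrt{D}\,\Q .
\]
The same is true of each integral in the trace.
\end{Theorem}

Theorem~\ref{thm:rationality} gives the corresponding statement for every even lattice of signature $(2,2)$.

The main result of \cite{ADKS} differs from this in two ways. First, it has more hypotheses. Theorem~1.1 there requires that $D$ be an odd prime and that the plus space $S_k^+(\Gamma_0(D),\chi_D)$ of cusp forms vanish. The general version, Theorem~9.3 there, concerns only those linear combinations of traces which come from the principal part of a weakly holomorphic modular form. Second, the conclusion in \cite{ADKS} is that these numbers lie in $\pi i\,\Q$. \emph{In that literal form the statement is false}, as the following example shows.

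\begin{Proposition}\label{prop:example}
Let $D=5$, $k=4$, $m=1$, and $n=-1$. Then $S_4(\Gamma_0(5),\chi_5)=\{0\}$, and $T_{-1}$ meets none of the cycles $C_Y$ with $Y\in L_1$. However,
\[
\tr_1(\omega_{-1}^{\mero})=\frac{2\sqrt{5}}{3}\,\pi i .
\]
\end{Proposition}

What we prove is therefore the theorem of \cite{ADKS}, in its full generality, with the factor $\sqrt{D}$ restored. If $dz_1\wedge dz_2$ is replaced by $dz_1\wedge dz_2/\sqrt{D}$, then Theorems~1.1 and~9.3 of \cite{ADKS} hold word for word and are special cases of Theorem~\ref{thm:rationality}.

The proof has three steps.
\begin{enumerate}
\item After a change of coordinates, $C_Y=\{(z,-\overline{z}):z\in\H\}$. On this surface each term of the integrand has an explicit primitive, and the sum of the primitives is invariant under $\Gamma_Y$.
\item By Stokes' Theorem only the cusps of $\Gamma_Y\bs C_Y$ contribute. The contribution of a term at a cusp is a single residue.
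\item The sum of the residues splits into finitely many geometric series in a unit of $F$. Each series sums to the trace of an element of $F$, and it occurs with a coefficient in $\sqrt{D}\,\Q$.
\end{enumerate}
Beyond calculus, we use only Pell's equation and the classical description of the cusps of the unit group of a ternary quadratic form. The argument in \cite{ADKS} passes through locally harmonic Hilbert-Maass forms, a duality for regularized inner products (since generalized to signature $(2,n)$ by Kiefer \cite{Kie}), a regularized theta lift, and rationality theorems for harmonic Maass forms. None of these is needed here.

The closest precedent for our method is Zagier's computation of the integrals of the cusp forms $\omega_m$ over $z_2=-\overline{z}_1$, which gives the Eichler-Selberg trace formula \cite{Zag76} and its analogue for real quadratic fields \cite{Zag77}. The idea of integrating the series directly, by attaching a binary quadratic form to each term, is his. Our sums at the cusps are the counterparts, for negative norm, of the sums of powers of $\min(\lambda,\lambda')$ in those papers and in \cite{HZ}. Combining termwise primitives with Stokes' Theorem is also a familiar device, used for instance with the locally harmonic Maass forms of \cite{BKK,ADKS}. The simplification comes from applying it on the cycle rather than on the Hilbert modular surface, because on the cycle the primitive has no singularities.

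\subsection*{Outline of the paper}
Section~\ref{sec:setup} fixes the general setting and chooses coordinates on the cycle. Section~\ref{sec:cuspsums} sums the geometric series, and Section~\ref{sec:primitive} constructs the primitive. In Section~\ref{sec:cycleintegrals} we combine the two into an explicit formula, from which we deduce Theorem~\ref{thm:intro} and Proposition~\ref{prop:example}.

\section{Orthogonal modular forms and real analytic cycles}\label{sec:setup}

\subsection{The quadratic space}
Let $V(\R)$ be the space of all real matrices $\lambda=\smat{a}{\nu'}{\nu}{b}$. The letters $a,b,\nu,\nu'$ will always denote the entries of $\lambda$. We put
\[
Q(\lambda)=\nu\nu'-ab,\qquad (\lambda,Y)=Q(\lambda+Y)-Q(\lambda)-Q(Y).
\]
The group $G=\SL_2(\R)^2$ acts by $g.\lambda=g_1\lambda g_2^t$. It preserves $Q$ and is transitive on the vectors of any given non-zero norm. We define $q_Z(\lambda)$, $T_\lambda$, and $C_Y$ as in the introduction. Then $q_Z(\lambda)=(\lambda,M(Z))$ with $M(Z)=\smat{z_1z_2}{z_1}{z_2}{1}$. Hence, with the usual automorphy factor $j$,
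\begin{equation}\label{eq:transformation}
q_{gZ}(g.\lambda)=j(g_1,z_1)^{-1}j(g_2,z_2)^{-1}q_Z(\lambda)\qquad (g\in G,\ z_1,z_2\in\C\setminus\R).
\end{equation}

Let $V$ be the $\Q$-span of a basis of $V(\R)$, and suppose that $Q(V)\subset\Q$. Let $D$ be a positive integer which equals the Gram determinant of $V$ up to a rational square. Let $\Gamma\subset G$ be a group which preserves $V$ and is commensurable with the stabilizer of one, and hence of every, lattice in $V$. Each $\Gamma$-orbit in $V$ is then contained in a lattice of $V$. This covers the setting of \cite{ADKS}, where $V=L\otimes\Q$ for an even lattice $L$ with dual $L'$, and one can take $D=|L'/L|$.

\subsection{Cycle integrals}
Fix an even integer $k\geq4$ and vectors $X,Y\in V$ with $Q(X)<0<Q(Y)$. Write $\Lambda=\Gamma.X$. We assume throughout that
\begin{equation}\label{eq:disjoint}
C_Y\cap T_\lambda=\emptyset\qquad\text{for all }\lambda\in\Lambda,
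\end{equation}
and we put
\[
\omega_X^{\mero}(Z)=\sum_{\lambda\in\Lambda}q_Z(\lambda)^{-k},\qquad
I(X,Y)=\int_{\Gamma_Y\bs C_Y}\omega_X^{\mero}(Z)\,q_Z(Y)^{k-2}\,dz_1\wedge dz_2 .
\]
Here $C_Y$ is oriented by the coordinate $z_1$, in accordance with \cite[Section~8.1]{ADKS}. The convergence of the integral will be proved along with its evaluation.

By \eqref{eq:transformation}, moving $V,X,Y$ by $g\in G$ and replacing $\Gamma$ by $g\Gamma g^{-1}$ does not change $I(X,Y)$. Multiplying $V,X,Y$ by $r>0$ with $r^2\in\Q$ multiplies $I(X,Y)$ by $r^{-2}$. Neither operation affects $D$. Until the end of Section~\ref{sec:primitive} we therefore assume that
\begin{equation}\label{eq:normalization}
Y=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\text{so that}\qquad C_Y=\{(z,-\overline{z}): z=x+iy\in\H\}.
\end{equation}
The stabilizer $G_Y$ consists of the pairs $(g,\sigma g\sigma)$ with $\sigma=\smat{1}{0}{0}{-1}$. We identify it with $\SL_2(\R)$, acting on $z$ in the usual way. Note that $-1$ acts trivially on $V(\R)$.

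For $\lambda\in V(\R)$ set
\[
t_\lambda=(\lambda,Y)=\nu+\nu',\qquad
u_\lambda(z)=\frac{b|z|^2+(\nu-\nu')x-a}{y},\qquad
P_\lambda(z)=bz^2+(\nu-\nu')z-a .
\]
Then $q_{(z,-\overline{z})}(\lambda)=y(u_\lambda(z)+it_\lambda)$ and $q_{(z,-z)}(\lambda)=P_\lambda(z)$. So \eqref{eq:transformation} gives
\begin{equation}\label{eq:equivariance}
t_{g.\lambda}=t_\lambda,\qquad u_{g.\lambda}(gz)=u_\lambda(z),\qquad P_{g.\lambda}(gz)=j(g,z)^{-2}P_\lambda(z)\qquad(g\in G_Y).
\end{equation}
On $C_Y$ we have $q_Z(Y)=2iy$ and $dz_1\wedge dz_2=2iy^2d\mu$, where $d\mu=y^{-2}dx\wedge dy$. Thus
\begin{equation}\label{eq:restricted}
I(X,Y)=(2i)^{k-1}\int_{\Gamma_Y\bs\H}\Phi\,d\mu,\qquad \Phi(z)=\sum_{\lambda\in\Lambda}(u_\lambda(z)+it_\lambda)^{-k}.
\end{equation}

\begin{Lemma}\label{lem:intersection}
If $Q(\lambda)<0$, then $P_\lambda$ has no zero in $\H$, and $T_\lambda$ meets $C_Y$ if and only if $(\lambda,Y)=0$.
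\end{Lemma}

\begin{proof}
The discriminant of $P_\lambda$ is $t_\lambda^2-4Q(\lambda)>0$, so $P_\lambda$ has two distinct zeros in $\R\cup\{\infty\}$. The function $u_\lambda$ vanishes on the geodesic joining them. Hence $u_\lambda+it_\lambda$ has a zero in $\H$ exactly when $t_\lambda=0$.
\end{proof}

The numbers $t_\lambda$ with $\lambda\in\Lambda$ are rational with bounded denominators. So \eqref{eq:disjoint} implies
\begin{equation}\label{eq:lowerbound}
\inf_{\lambda\in\Lambda}|t_\lambda|>0 .
\end{equation}

\subsection{Cusps}
The real isotropic lines in $Y^\perp$ correspond $G_Y$-equivariantly to the points of $\R\cup\{\infty\}$. The line belonging to $x\in\R$ is spanned by $M(x,-x)$, and the line belonging to $\infty$ by $\smat{1}{0}{0}{0}$. Let $\Iso(Y)$ be the set of isotropic lines in the rational ternary space $V\cap Y^\perp$. We use the following classical fact (see \cite{BHC}, and \cite[Section~3]{Fun} for the isotropic case).

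\begin{quote}
\emph{The group $\Gamma_Y$ is a Fuchsian group of finite covolume, and its cusps are the points corresponding to $\Iso(Y)$. In particular, $\Gamma_Y\bs\Iso(Y)$ is finite, and $\Gamma_Y\bs\H$ is compact if $\Iso(Y)$ is empty.}
\end{quote}

\begin{Lemma}\label{lem:coordinates}
Let $\ell\in\Iso(Y)$. After applying an element of $G_Y$, we have $V=\ell\oplus\ell^*\oplus W$, where $\ell\subset\R\smat{1}{0}{0}{0}$, $\ell^*\subset\R\smat{0}{0}{0}{1}$, and
\[
W=\left\{\smat{0}{\nu'}{\nu}{0}\,:\,(\nu,\nu')=(r+s\sqrt{D},\,r-s\sqrt{D}),\ r,s\in\Q\right\}.
\]
\end{Lemma}

\begin{proof}
Choose $\ell^*\in\Iso(Y)$ such that $\ell\oplus\ell^*$ is a hyperbolic plane, and move the points belonging to $\ell$ and $\ell^*$ to $\infty$ and $0$. The orthogonal complement $W$ of this plane in $V$ has an orthogonal basis consisting of $Y$ and some $\smat{0}{-\delta}{\delta}{0}$. Up to rational squares, the Gram determinant of $V$ is $(-1)\cdot2\cdot(-2\delta^2)$. Hence $\delta\in\sqrt{D}\,\Q$.
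\end{proof}

We call such coordinates \emph{adapted to $\ell$}. In them, $\Lambda_\ell=\Lambda\cap\ell^\perp$ consists of the $\lambda\in\Lambda$ with $b=0$. For these vectors $\nu\nu'=Q(X)<0$. The stabilizer $\Gamma_{Y,\ell}$ is generated, modulo $\pm1$, by a translation $z\mapsto z+h$ with $h>0$. On $\Lambda_\ell$ this translation fixes $\nu,\nu'$ and acts by
\begin{equation}\label{eq:translation}
a\mapsto a+h(\nu-\nu').
\end{equation}

\section{Sums attached to the cusps}\label{sec:cuspsums}

For $\ell\in\Iso(Y)$ we define, in adapted coordinates, the series of positive terms
\[
S_\ell=\sum_{\lambda\in\Gamma_{Y,\ell}\bs\Lambda_\ell}\frac{\max(|\nu|,|\nu'|)^{1-k}}{|\nu-\nu'|}.
\]

\begin{Proposition}\label{prop:cuspsum}
The series $S_\ell$ converges, and $S_\ell\in\sqrt{D}\,\Q$.
\end{Proposition}

\begin{proof}
For $w=(\nu,\nu')\in W$ with $\nu\nu'=Q(X)$, let $A(w)=\{a\in\R:\smat{a}{\nu'}{\nu}{0}\in\Lambda\}$. This set lies in a discrete subgroup of $\R$ and is invariant under \eqref{eq:translation}. So it consists of a finite number $N(w)$ of classes modulo $h(\nu-\nu')$, and
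\[
S_\ell=\sum_w c(w)\max(|\nu|,|\nu'|)^{1-k},\qquad c(w)=\frac{N(w)}{|\nu-\nu'|}\in\sqrt{D}\,\Q .
\]
The support of $c$ lies in a lattice of $W$. If $D$ is a square, then $\nu,\nu'$ are rational numbers with bounded denominators and fixed non-zero product. The sum is then finite, and we are done.

Otherwise, identify $W$ with $\Q(\sqrt{D})$ by $w\mapsto\nu$, and let $\varepsilon>1$ be a unit of norm $1$ in $\Z[\sqrt{D}]$. If $g=\operatorname{diag}(\varepsilon^{-1/2},\varepsilon^{1/2})$, then $(g,g^{-1})\in G$ fixes the entries $a,b$ and sends $(\nu,\nu')$ to $(\varepsilon\nu,\varepsilon^{-1}\nu')$. By Lemma~\ref{lem:coordinates} it preserves a lattice in $V$. After replacing $\varepsilon$ by a power, we may thus assume that it belongs to $\Gamma$. Then $A(\varepsilon\nu)=A(\nu)$. Since $c(\nu)/h$ is the density of $A(\nu)$ in $\R$, it follows that $c(\varepsilon\nu)=c(\nu)$.

On the support of $c$ we have $|\nu|\neq|\nu'|$, because $\nu\nu'<0$ and $\nu+\nu'\neq0$. So each $\varepsilon^{\Z}$-orbit in the support has a unique member with $1<|\nu/\nu'|<\varepsilon^2$. These members are lattice points in a bounded region, so there are finitely many orbits. For such a member,
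\begin{align*}
\sum_{j\in\Z}\max(|\varepsilon^j\nu|,|\varepsilon^{-j}\nu'|)^{1-k}
&=\frac{|\nu|^{1-k}}{1-\varepsilon^{1-k}}+\frac{|\nu'|^{1-k}}{\varepsilon^{k-1}-1}\\
&=\sgn(\nu)\left(\frac{\nu^{1-k}}{1-\varepsilon^{1-k}}+\frac{\nu'^{\,1-k}}{1-\varepsilon'^{\,1-k}}\right).
\end{align*}
The second equality holds because $1-k$ is odd and $\nu,\nu'$ have opposite signs. The bracket is the trace of an element of $\Q(\sqrt{D})$, hence rational.
\end{proof}

\begin{Remark}
If $\nu$ and $\nu'$ had the same sign, the bracket would be a difference of conjugates, and this would cancel the factor $\sqrt{D}$ in $c(\nu)$. That is what happens for the cusp forms in \cite{Zag77}. In the meromorphic case the factor survives.
\end{Remark}

\section{A primitive along the cycle}\label{sec:primitive}

\begin{Definition}
For $\lambda\in V(\R)$ with $Q(\lambda)<0$ we define the $1$-form
\[
\eta_\lambda=\frac{(u_\lambda(z)+it_\lambda)^{1-k}}{1-k}\,\Re\left(\frac{dz}{P_\lambda(z)}\right),
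\]
and we put $\eta=\sum_{\lambda\in\Lambda}\eta_\lambda$.
\end{Definition}

For $\lambda\in\Lambda$, the form $\eta_\lambda$ is smooth on $\H$ by Lemma~\ref{lem:intersection}. By \eqref{eq:equivariance} we have $g^*\eta_{g.\lambda}=\eta_\lambda$ for $g\in G_Y$.

\begin{Lemma}\label{lem:primitive}
For $\lambda\in\Lambda$ we have $d\eta_\lambda=(u_\lambda+it_\lambda)^{-k}d\mu$.
\end{Lemma}

\begin{proof}
Differentiation gives the well-known identity $\partial u_\lambda/\partial\overline{z}=P_\lambda(z)/(2iy^2)$. Since $d\overline{z}\wedge dz=2iy^2d\mu$, we obtain $du_\lambda\wedge dz/P_\lambda=d\mu$. Taking real parts gives $du_\lambda\wedge\Re(dz/P_\lambda)=d\mu$. The lemma follows because $\Re(dz/P_\lambda)$ is closed.
\end{proof}

To estimate the series, we use the positive definite quadratic form
\[
\|\lambda\|_z^2=b^2y^2+(\nu+bx)^2+(\nu'-bx)^2+P_\lambda(x)^2/y^2 .
\]

\begin{Lemma}\label{lem:estimates}
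\leavevmode
\begin{enumerate}
\item Uniformly in $\lambda\in\Lambda$ and $z\in\H$, we have $|u_\lambda+it_\lambda|^{-k}\ll\|\lambda\|_z^{-k}$, and the coefficients of $dx$ and $dy$ in $\eta_\lambda$ are $\ll y^{-1}\|\lambda\|_z^{-k}$.
\item The series $\sum_{\lambda\in\Lambda}\|\lambda\|_z^{-k}$ converges locally uniformly on $\H$.
\item In coordinates adapted to $\ell\in\Iso(Y)$, the sum $\sum_{\lambda\in\Lambda\setminus\Lambda_\ell}\|\lambda\|_z^{-k}$ tends to $0$ as $y\to\infty$, uniformly for $0\leq x\leq h$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $u_\lambda=P_\lambda(x)/y+by$ and $P_\lambda(z)/y=P_\lambda(x)/y-by+i(\nu-\nu'+2bx)$. Moreover, $(\nu+bx)(\nu'-bx)+bP_\lambda(x)=Q(\lambda)=Q(X)$. Therefore
\[
|u_\lambda+it_\lambda|^2=\|\lambda\|_z^2+2Q(X),\qquad |P_\lambda(z)|^2/y^2=\|\lambda\|_z^2-2Q(X).
\]
The first identity and \eqref{eq:lowerbound} give $|u_\lambda+it_\lambda|\gg\|\lambda\|_z$. The second gives $|P_\lambda(z)|\geq y\|\lambda\|_z$.

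(2) Since $Q$ is constant on $\Lambda$, at most two elements of $\Lambda$ have the same projection to $Y^\perp$. These projections lie in a lattice of rank $3$. Hence $O(R^3)$ elements of $\Lambda$ satisfy $\|\lambda\|_z\leq R$, locally uniformly in $z$. This suffices, as $k>3$.

(3) An element of $\Lambda$ with $b\neq0$ is determined by $(b,\nu,\nu')$. These triples lie in a lattice in $\R^3$, because $\ell$ is rational. For $0\leq x\leq h$ and $y\geq1$ we have $\|\lambda\|_z^2\gg b^2y^2+\nu^2+\nu'^2$. The sum of $(b^2y^2+\nu^2+\nu'^2)^{-k/2}$ over the lattice points with $b\neq0$ converges for $y=1$, and each term decreases to $0$ as $y\to\infty$. Now apply dominated convergence.
\end{proof}

In particular, the series $\Phi$ and $\eta$ converge absolutely and locally uniformly, and both are $\Gamma_Y$-invariant. Their behaviour at a cusp is as follows.

\begin{Proposition}\label{prop:boundary}
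In coordinates adapted to $\ell\in\Iso(Y)$, the function $\Phi$ is bounded as $y\to\infty$, and
\[
\lim_{y\to\infty}\int_{iy}^{h+iy}\eta=-\frac{\pi i}{k-1}\,(2i)^{1-k}S_\ell .
\]
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:estimates} we may discard the terms with $\lambda\notin\Lambda_\ell$ in both claims. We group the remaining terms into $\Gamma_{Y,\ell}$-orbits. Fix $\lambda\in\Lambda_\ell$, and write $t=t_\lambda$ and $B=\nu-\nu'$. Then
\[
u_\lambda=(Bx-a)/y,\qquad P_\lambda=y(u_\lambda+iB),\qquad |B|+|t|=2\max(|\nu|,|\nu'|).
\]

By \eqref{eq:translation}, the orbit of $\lambda$ contributes to the integral of $\eta$ the amount
\[
\int_{\R+iy}\eta_\lambda=\frac{1}{(1-k)|B|}\int_{-\infty}^{\infty}(u+it)^{1-k}\frac{u\,du}{u^2+B^2}
=\frac{\pi i}{(1-k)|B|}\big(i|B|+i|t|\big)^{1-k}.
\]
Indeed, since $k$ is even, the substitution $u\mapsto-u$ lets us replace $t$ by $|t|$. The only pole in the upper half-plane is then $u=i|B|$, where $u/(u^2+B^2)$ has residue $1/2$. Summing over the orbits gives the stated limit.

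The orbit of $\lambda$ contributes to $\Phi(z)$ the sum of $f(u)=(u+it)^{-k}$ over a two-sided arithmetic progression. Compare each term with the mean of $f$ between that point of the progression and the next. The means add up to zero, as $\int_\R f=0$. So the sum has absolute value at most $\int_\R|f'|\ll|t|^{-k}$. By \eqref{eq:lowerbound} and $B^2=t^2-4Q(X)$, we have $|t|^{-k}\ll|B|^{-1}(|B|+|t|)^{1-k}$. The total over all orbits is thus $O(S_\ell)$, which is finite by Proposition~\ref{prop:cuspsum}.
\end{proof}

\section{Evaluation of the cycle integrals}\label{sec:cycleintegrals}

We now drop the normalization \eqref{eq:normalization}. For $\lambda\in\Lambda$ put $\Delta_\lambda=(\lambda,Y)^2-4Q(X)Q(Y)>0$.

\begin{Theorem}\label{thm:formula}
Let $X,Y\in V$ satisfy $Q(X)<0<Q(Y)$ and \eqref{eq:disjoint}. Then $I(X,Y)$ converges absolutely, and
\[
I(X,Y)=\frac{\pi i\,Q(Y)^{k-1}}{k-1}\sum_{\ell\in\Gamma_Y\bs\Iso(Y)}\ \sum_{\lambda\in\Gamma_{Y,\ell}\bs\Lambda_\ell}\frac{1}{\sqrt{\Delta_\lambda}}\left(\frac{|(\lambda,Y)|+\sqrt{\Delta_\lambda}}{2}\right)^{1-k}.
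\]
\end{Theorem}

\begin{proof}
Both sides are unchanged when the data are moved by $G$, and both are multiplied by $r^{-2}$ when $V,X,Y$ are multiplied by $r$. So we may assume \eqref{eq:normalization}. In coordinates adapted to $\ell$ we have $(\lambda,Y)=\nu+\nu'$ and $\sqrt{\Delta_\lambda}=|\nu-\nu'|$ for $\lambda\in\Lambda_\ell$. The claim becomes
\begin{equation}\label{eq:final}
I(X,Y)=\frac{\pi i}{k-1}\sum_{\ell\in\Gamma_Y\bs\Iso(Y)}S_\ell .
\end{equation}

The function $\Phi$ is continuous, and it is bounded at the cusps by Proposition~\ref{prop:boundary}. Since $\Gamma_Y\bs\H$ has finite volume, the integral \eqref{eq:restricted} converges absolutely.

Choose a fundamental domain for $\Gamma_Y$ with piecewise smooth boundary, made up of a compact part and one vertical half-strip $0\leq x\leq h$, in adapted coordinates, for each class of cusps. Let $\mathcal{F}_R$ be the compact region obtained by cutting off the strips at height $R$. Apply Stokes' Theorem to each $\eta_\lambda$ on $\mathcal{F}_R$, and sum over $\lambda\in\Lambda$. By Lemma~\ref{lem:primitive} and uniform convergence,
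\[
\int_{\mathcal{F}_R}\Phi\,d\mu=\int_{\partial\mathcal{F}_R}\eta .
\]
The sides paired by $\Gamma_Y$ cancel, because $\eta$ is invariant. There remain the horizontal segments at height $R$, each traversed from right to left. Letting $R\to\infty$, we obtain \eqref{eq:final} from Proposition~\ref{prop:boundary} and \eqref{eq:restricted}.
\end{proof}

Suppose that $V=L\otimes\Q$ for an even lattice $L$. For $\beta\in L'/L$ and $m>0$ let $L_{m,\beta}=\{Y\in L+\beta:Q(Y)=m\}$. If $\Gamma$ preserves this set, as in \cite{ADKS}, the corresponding trace is the finite sum
\[
\tr_{m,\beta}(\omega_X^{\mero})=\sum_{Y\in\Gamma\bs L_{m,\beta}}I(X,Y).
\]

\begin{Theorem}\label{thm:rationality}
Let $k\geq4$ be even, and let $X\in V$ with $Q(X)<0$.
\begin{enumerate}
\item If $Y\in V$ satisfies $Q(Y)>0$ and \eqref{eq:disjoint}, then $I(X,Y)$ is a non-negative rational multiple of $\pi i\sqrt{D}$. It is non-zero if and only if some isotropic line of $V$ is orthogonal both to $Y$ and to an element of $\Gamma.X$.
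\item Let $V=L\otimes\Q$ as above, and let $c(m,\beta)$ be rational numbers, almost all zero. Suppose that $T_X$ meets none of the cycles $C_Y$ with $Y\in L_{m,\beta}$ and $c(m,\beta)\neq0$. Then
\[
\sum_{\beta\in L'/L}\sum_{m>0}c(m,\beta)\tr_{m,\beta}(\omega_X^{\mero})\in\pi i\sqrt{|L'/L|}\,\Q .
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
Passing to the normalization \eqref{eq:normalization} multiplies $I(X,Y)$ by the positive rational number $Q(Y)$. So (1) follows from \eqref{eq:final}, Proposition~\ref{prop:cuspsum}, and the positivity of the terms of $S_\ell$. In (2), the sets $L_{m,\beta}$ are $\Gamma$-stable, so \eqref{eq:disjoint} holds for every $Y$ that occurs. Hence (1) applies to each integral.
\end{proof}

Taking for $c(m,\beta)$ the coefficients of the principal part of a weakly holomorphic modular form gives the corrected form of \cite[Theorem~9.3]{ADKS}.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
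Let $L$ be the lattice of the matrices with $a,b\in\Z$, $\nu\in\OF$, and $\nu'$ the conjugate of $\nu$. Its dual $L'$ is obtained by allowing $\nu\in\mathfrak{d}_F^{-1}$, so $|L'/L|=D$. Embed $\SL_2(\OF)$ in $G$ by $\gamma\mapsto(\gamma,\gamma')$. The form $\omega_n^{\mero}$ is the finite sum of the $\omega_X^{\mero}$ over $X\in\Gamma\bs L_n$. Now apply Theorem~\ref{thm:rationality}(1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
We begin with the two hypotheses. By the valence formula, a non-zero $f\in S_4(\Gamma_0(5),\chi_5)$ would have $4\cdot6/12=2$ zeros, and these are used up by the two cusps. But $\smat{2}{-1}{5}{-2}$ fixes $\tau=(2+i)/5$, so $f(\tau)=\chi_5(-2)\,i^4f(\tau)=-f(\tau)$ gives a further zero. Hence the space is trivial.

The group $L'/L$ has order $5$. Vectors $X\in L_{-1}$ and $Y\in L_1$ have non-integral norm, so neither lies in $L$, and $Y$ generates $L'/L$. If $(X,Y)=0$, then $X$ would pair integrally with all of $L'$, which would force $X\in L$. So $T_X\cap C_Y=\emptyset$ by Lemma~\ref{lem:intersection}.

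Summing Theorem~\ref{thm:formula} over $X$ and $Y$ expresses the trace as a sum over the $\Gamma$-orbits of triples $(\ell,Y,\lambda)$. Here $Y\in L_1$, $\lambda\in L_{-1}$, and $\ell$ is an isotropic line of $V$ orthogonal to both. The isotropic lines of $V$ are spanned by the matrices $vv'^t$ with $v\in F^2\setminus\{0\}$. Since $F=\Q(\sqrt5)$ has class number one, they form a single $\Gamma$-orbit. So we have to sum over the pairs
\[
Y=\begin{pmatrix}a_1&\kappa'\\ \kappa&0\end{pmatrix},\quad \lambda=\begin{pmatrix}a&\nu'\\ \nu&0\end{pmatrix},\qquad a_1,a\in\Z,\quad \kappa,\nu\in\mathfrak{d}_F^{-1},\quad \kappa\kappa'=-\nu\nu'=\tfrac15,
\]
modulo the upper triangular matrices in $\Gamma$. For such a pair,
\[
\sqrt{\Delta_\lambda}=|\kappa\nu'-\kappa'\nu|,\qquad \tfrac12\big(|(\lambda,Y)|+\sqrt{\Delta_\lambda}\big)=\max(|\kappa\nu'|,|\kappa'\nu|).
\]
The matrix $\smat{1}{\alpha}{0}{1}$ with $\alpha\in\OF$ adds $(\alpha\kappa+\alpha'\kappa',\,\alpha\nu+\alpha'\nu')$ to $(a_1,a)$. Since $\OF$ has covolume $\sqrt5$ in $\R^2$, these vectors form a subgroup of index $\sqrt{5}\sqrt{\Delta_\lambda}$ in $\Z^2$. The matrix $\operatorname{diag}(\varepsilon,\varepsilon^{-1})$ multiplies $\kappa$ and $\nu$ by $\varepsilon'/\varepsilon$. This factor equals $1$ only for $\varepsilon=\pm1$, and then the matrix acts trivially. With $U=\{\varepsilon'/\varepsilon:\varepsilon\in\OF^\times\}$ we obtain
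\[
\tr_1(\omega_{-1}^{\mero})=\frac{\pi i\sqrt5}{3}\cdot5^{-3}\sum_{(\kappa,\nu)\bmod U}\max(|\kappa\nu'|,|\kappa'\nu|)^{-3}.
\]

Let $\phi=(1+\sqrt5)/2$. Then $U$ is generated by $-\phi^2$. A system of representatives is given by $\kappa=\pm\phi/\sqrt5$ and $\nu=\pm\phi^{2j}/\sqrt5$, with independent signs and $j\in\Z$. The maximum equals $\phi^{|2j-1|}/5$. Since $\phi^3-\phi^{-3}=4$, we conclude that
\[
\tr_1(\omega_{-1}^{\mero})=\frac{4\pi i\sqrt5}{3}\sum_{j\in\Z}\phi^{-3|2j-1|}
=\frac{4\pi i\sqrt5}{3}\cdot\frac{2}{\phi^3-\phi^{-3}}=\frac{2\sqrt5}{3}\,\pi i .\qedhere
\]
\end{proof}

\begin{Remark}
One step of \cite{ADKS} which appears to be involved in the discrepancy is the residue formula in Theorem~8.6 there. Take the algebraic cycle to be the diagonal and $\Gamma=\SL_2(\OF)$, and pull back the form $H$ of that theorem under $(z_1,z_2)\mapsto(z_2,z_1)$. For even $k$ the left-hand side of the formula is unchanged, whereas the right-hand side changes sign. We have not tried to repair that argument, and nothing above depends on this observation.
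\end{Remark}

\end{document}
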